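\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\W}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short proofs of Lenz's uniform ergodic theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenz proved two uniform ergodic theorems for minimal subshifts. Averages of
Banach-space-valued additive functions converge exactly when the subshift is
uniquely ergodic. Averages of subadditive functions converge exactly when its
quasiweights are bounded away from zero. We give short, self-contained proofs
of both. In the subadditive theorem, the inductive construction used for
necessity is replaced by a one-line inequality, sufficiency becomes a direct
estimate, and minimality is not used. In the additive theorem we combine a
known averaging estimate with a shorter cycle of implications.
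\end{abstract}

\maketitle

\section{The theorems}

Let $A$ be a finite alphabet and let $T$ be the shift on $A^{\Z}$, given by
$(T\omega)_j=\omega_{j+1}$. A \emph{subshift} is a nonempty closed set
$\Omega\subset A^{\Z}$ with $T\Omega=\Omega$. It is \emph{minimal} if every
orbit is dense. Write $\omega[i,j]=\omega_i\cdots\omega_j$, and let $\W$ be the
set of nonempty words occurring in points of $\Omega$. The length of $w$ is
$|w|$, and $\#_v(w)$ is the number of occurrences of $v$ in $w$. When we cut a
word into pieces we allow empty pieces, on which every function is given the
value $0$.

A function $F$ from $\W$ to a Banach space $B$ is \emph{additive} if there are
a constant $D>0$ and a nonincreasing function $c:[0,\infty)\to[0,\infty)$ with
$c(r)\to0$ as $r\to\infty$, such that
\begin{align}
\Bigl\|F(w)-\sum_{j=1}^s F(v_j)\Bigr\|&\le\sum_{j=1}^s c(|v_j|)\,|v_j|
&&\text{for } w=v_1\cdots v_s\in\W, \tag{A1}\\
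\|F(w)\|&\le D|w| &&\text{for } w\in\W. \tag{A2}
\end{align}

\begin{theorem}[{\cite[Theorem 1]{Lenz}}]\label{add}
For a minimal subshift the following are equivalent.
\begin{enumerate}
\item[(i)] The subshift is uniquely ergodic, that is,
$\lim_{|w|\to\infty}\#_v(w)/|w|$ exists for every $v\in\W$.
\item[(ii)] The limit $\lim_{|w|\to\infty}F(w)/|w|$ exists for every
Banach-space-valued additive function $F$.
\item[(iii)] The averages $M_nf=\frac1n\sum_{j=1}^n f\circ T^j$ converge
uniformly for every continuous Banach-space-valued function $f$ on $\Omega$.
\end{enumerate}
\end{theorem}

A function $F:\W\to\R$ is \emph{subadditive} if $F(uv)\le F(u)+F(v)$ whenever
$uv\in\W$. The subshift satisfies (SET) if, for every subadditive $F$,
\[
\lim_{|w|\to\infty}\frac{F(w)}{|w|}
=\inf_{n\ge1}\,\max_{|w|=n}\frac{F(w)}{n}\in[-\infty,\infty).
\]
Let $l_v(w)$ be $|v|$ times the maximal number of disjoint copies of $v$ in
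$w$. The \emph{quasiweight} of $v$ is
\[
\nu(v)=\liminf_{|w|\to\infty}\frac{l_v(w)}{|w|}.
\]
The subshift satisfies (PQ) if there is a $C>0$ with $\nu(v)\ge C$ for all
$v\in\W$.

\begin{theorem}\label{sub}
For every subshift, {\rm(SET)} and {\rm(PQ)} are equivalent.
\end{theorem}

This is \cite[Theorem 2]{Lenz}, where the subshift is assumed to be minimal.

\section{Earlier proofs and what is new}

\subsection*{Theorem \ref{sub}, necessity of (PQ)}
Lenz \cite{Lenz} starts from words with summable quasiweights. He inductively
extracts a sparse subsequence, choosing each word according to the speed of
convergence for the preceding ones. He then shows that the averages of the
resulting sum $\sum_j l_{v_j}$ oscillate between two interlaced families of
scales. Besbes, Boshernitzan and Lenz \cite[Section 3]{BBL} use the same
induction for Delone sets. I know of no simpler proof in the literature.

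We keep Lenz's test function but need neither the induction nor the scales.
The new observation is that the mean of a superadditive function is a supremum
of quantities that each involve a single word length. Under (SET) this makes
the mean countably additive on the functions $l_v$. It follows at once that
$\sum_j\nu(v_j)\ge1$ for \emph{every} sequence of words with
$|v_j|\to\infty$.

\subsection*{Theorem \ref{sub}, sufficiency of (PQ)}
The underlying idea is that one atypical word, through its many disjoint
copies, affects all long words. It comes from \cite{Lenz} and, for linearly
repetitive structures, from \cite{DL1}. The proof in \cite{Lenz}, to which
\cite{BBL} refers, argues by contradiction. It discards every other copy to
make the gaps long, and then balances several constants. We keep all the copies
and charge a fixed constant for each gap. This gives a direct bound valid for
every word.

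\subsection*{Theorem \ref{add}}
Lenz proves (i)$\Rightarrow$(ii) by decomposing into Durand's return words,
with separate periodic and aperiodic cases. He proves (ii)$\Rightarrow$(iii) by
building a family of additive functions from $f$ and comparing its members.
Lenz, M\"uller and Veseli\'c \cite{LMV} later replaced return words by an
average over translates of a grid, which gives the simplest proof of
(i)$\Rightarrow$(ii) that I know. The same device is standard for comparing
almost additive potentials with Birkhoff sums; see \cite[Proposition A.5]{FH}
and \cite[Section 1]{Cuneo}.

We use this device too, and claim no novelty for the estimate \eqref{grid}
below. The saving for Theorem \ref{add} lies only in the order of the
argument. Proving (i)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i)
replaces the construction and comparison of additive functions by the textbook
approximation of $f$ by locally constant functions.

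\medskip
No result from the cited papers is used in the proofs.

\section{Proof of Theorem \ref{sub}}

We change signs and work with \emph{superadditive} functions $G=-F$. Put
\[
m_n(G)=\min_{|w|=n}\frac{G(w)}{n},\qquad
L(G)=\liminf_{|w|\to\infty}\frac{G(w)}{|w|}=\liminf_{n\to\infty}m_n(G).
\]
Cutting $w$ into blocks of length $n$ and a shorter remainder gives
$G(w)\ge m_n(G)|w|-O(1)$ for fixed $n$, because there are only finitely many
possible remainders. Hence $L(G)\ge m_n(G)$ for every $n$, and so
\begin{equation}\label{fekete}
L(G)=\sup_{n\ge1} m_n(G)\in(-\infty,\infty].
\end{equation}
This is Fekete's lemma. Thus (SET) says that $G(w)/|w|\to L(G)$ for every
superadditive $G$. Each $l_v$ is superadditive, and $L(l_v)=\nu(v)$.

\begin{proof}[Proof that {\rm(SET)} implies {\rm(PQ)}]
Let $v_1,v_2,\ldots$ be any words in $\W$ with $|v_j|\to\infty$, and put
$G=\sum_j l_{v_j}$. On words of length $n$, this function agrees with the
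finite sum $G_n=\sum_{j:\,|v_j|\le n}l_{v_j}$. In particular $G$ is
real-valued, and it is superadditive. By \eqref{fekete},
\begin{equation}\label{key}
m_n(G)=m_n(G_n)\le L(G_n)=\sum_{j:\,|v_j|\le n}\nu(v_j).
\end{equation}
The last equality holds because, under (SET), each $\nu(v_j)$ is a limit. Take
the supremum over $n$. Since $G(v_j)\ge|v_j|$, (SET) gives
\begin{equation}\label{sum}
1\le\lim_{j\to\infty}\frac{G(v_j)}{|v_j|}=L(G)\le\sum_{j=1}^\infty\nu(v_j).
\end{equation}

Suppose that (PQ) fails. For each $j$ choose $u_j\in\W$ with
$\nu(u_j)<3^{-j}/j$, and extend it to a word $v_j\in\W$ of length $j|u_j|$.
Disjoint copies of $v_j$ contain disjoint copies of $u_j$, so
$l_{v_j}\le j\,l_{u_j}$ and $\nu(v_j)<3^{-j}$. This contradicts \eqref{sum}.
\end{proof}

\begin{proof}[Proof that {\rm(PQ)} implies {\rm(SET)}]
Let $G$ be superadditive. We must show that
$\limsup_{|v|\to\infty}G(v)/|v|\le L(G)$. This is trivial if $L(G)=\infty$.
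Otherwise we subtract $L(G)|w|$ from $G(w)$ and so assume $L(G)=0$.

Fix $\varepsilon>0$ and put $H(w)=G(w)+\varepsilon|w|$. Then $H$ is
superadditive and $L(H)=\varepsilon>0$. So $H$ is positive on all but finitely
many words, and $H\ge-K$ for some $K\ge0$.

Given $v,w\in\W$, cut $w$ into $r=l_v(w)/|v|$ copies of $v$ and $r+1$ gaps.
Then
\[
H(w)\ge rH(v)-(r+1)K=\frac{H(v)-K}{|v|}\,l_v(w)-K.
\]
If $H(v)>K$, divide by $|w|$ and take the lower limit as $|w|\to\infty$. Since
$\nu(v)\ge C$, this gives $\varepsilon\ge C\,(H(v)-K)/|v|$. Hence
\begin{equation}\label{upper}
G(v)\le H(v)\le K+\frac{\varepsilon}{C}\,|v|,
\end{equation}
and this also holds if $H(v)\le K$. Therefore
$\limsup_{|v|\to\infty}G(v)/|v|\le\varepsilon/C$. Let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{add}}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
If $f$ has the form $f(\omega)=g(\omega[-k,k])$, then
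\[
M_nf(\omega)=\sum_{v\in\W,\ |v|=2k+1}\frac{\#_v(\omega[1-k,n+k])}{n}\;g(v).
\]
This finite sum converges uniformly in $\omega$ by (i). By uniform continuity,
such functions are dense in the Banach space $C(\Omega,B)$. Since the $M_n$ are
linear contractions of this space, $M_nf$ converges for every $f$ in it.
\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
Fix $k\ge1$ and put $f(\omega)=F(\omega[0,k-1])/k$, so that
$\|f\|_\infty\le D$. The uniform limit of $M_nf$ is continuous and
$T$-invariant. By minimality it is a constant $b_k\in B$.

Let $w=\omega[1,n]$ with $\omega\in\Omega$ and $n\ge2k$. Let $J$ be one of the
$k$ residue classes modulo $k$ in $\{1,\ldots,n-k+1\}$. The blocks
$\omega[j,j+k-1]$ with $j\in J$ tile $w$, apart from two end pieces of length
less than $k$. By (A1) and (A2),
\[
\Bigl\|F(w)-k\sum_{j\in J}f(T^j\omega)\Bigr\|\le c(k)\,n+2k\,(c(0)+D).
\]
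Average over the $k$ classes, insert the $k-1$ missing terms with
$n-k+1<j\le n$, and divide by $n$. This gives
\begin{equation}\label{grid}
\Bigl\|\frac{F(w)}{n}-M_nf(\omega)\Bigr\|\le c(k)+\frac{k\,(2c(0)+3D)}{n}.
\end{equation}
Hence $\limsup_{|w|\to\infty}\|F(w)/|w|-b_k\|\le c(k)$. As $c(k)\to0$, the
averages $F(w)/|w|$ satisfy the Cauchy criterion, so they converge.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
It suffices to check that $\#_v$ is additive. Condition (A2) holds with $D=1$.
If $w=v_1\cdots v_s$, then at most $\min(|v|,|v_j|)$ occurrences of $v$ start
in $v_j$ and end beyond it. So (A1) holds with $c(r)=\min(1,|v|/r)$ for $r>0$
and $c(0)=1$.
\end{proof}

\section{A by-product}

Damanik and Lenz \cite[Lemma 2.7 of the arXiv version]{DL2} gave a form of
Theorem \ref{sub} along a prescribed sequence of words, for minimal uniquely
ergodic subshifts. Our proof gives such a statement for all subshifts.

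\begin{corollary}
Let $\Omega$ be any subshift, and let $w_i\in\W$ with $|w_i|\to\infty$. Then
$G(w_i)/|w_i|\to L(G)$ for every superadditive $G$ if and only if
$\liminf_{i\to\infty}\nu(w_i)>0$.
\end{corollary}

\begin{proof}
The proof of \eqref{upper} uses $\nu(v)\ge C$ only for the word $v$ in
question. Applying it to $v=w_i$ for large $i$ gives sufficiency.

Conversely, if $L$ is the limit along $(w_i)$, then it is additive on finite
sums of the functions $l_v$. So \eqref{key} and \eqref{sum} hold for every
subsequence $(v_j)$ of $(w_i)$. If $\liminf_i\nu(w_i)=0$, some subsequence has
$\nu(v_j)<3^{-j}$ for all $j$, contradicting \eqref{sum}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBL} A.~Besbes, M.~Boshernitzan and D.~Lenz,
\emph{Delone sets with finite local complexity: linear repetitivity versus
positivity of weights}, Discrete Comput. Geom. \textbf{49} (2013);
arXiv:1202.6023.

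\bibitem{Cuneo} N.~Cuneo,
\emph{Additive, almost additive and asymptotically additive potential sequences
are equivalent}, Comm. Math. Phys. \textbf{377} (2020); arXiv:1909.08643.

\bibitem{DL1} D.~Damanik and D.~Lenz,
\emph{Linear repetitivity, I. Uniform subadditive ergodic theorems and
applications}, Discrete Comput. Geom. \textbf{26} (2001); arXiv:math/0005062.

\bibitem{DL2} D.~Damanik and D.~Lenz,
\emph{A condition of Boshernitzan and uniform convergence in the multiplicative
ergodic theorem}, Duke Math. J. \textbf{133} (2006); arXiv:math/0403190.

\bibitem{FH} D.-J.~Feng and W.~Huang,
\emph{Lyapunov spectrum of asymptotically sub-additive potentials},
Comm. Math. Phys. \textbf{297} (2010).

\bibitem{Lenz} D.~Lenz,
\emph{Uniform ergodic theorems on subshifts over a finite alphabet},
Ergodic Theory Dynam. Systems \textbf{22} (2002); arXiv:math/0005067.

\bibitem{LMV} D.~Lenz, P.~M\"uller and I.~Veseli\'c,
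\emph{Uniform existence of the integrated density of states for models on
$\Z^d$}, Positivity \textbf{12} (2008); arXiv:math-ph/0607063.

\end{thebibliography}

\end{document}
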